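# Complex Random Power Towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the infinite power tower $A_1^{A_2^{\cdots}}$ converges for i.i.d. complex bases whose logarithms have a density, under a moment condition weaker than any iterated logarithmic moment. The answer depends only on the support. Unless the maps $z\mapsto A_1^z$ share a proper closed invariant set, the tower converges almost surely. If they share one, the tower has a finite, nonrandom number of limit points, which we identify. In particular, the random tower converges as soon as the support contains one base $c$ for which $c^{c^{\cdots}}$ converges or tends to infinity. Complex Gaussian towers converge, and so does the tower of twos after an arbitrarily small complex perturbation. When there is no invariant set, the error after $n$ terms is the reciprocal of a tower of height comparable to $\log n$, although the random Julia set is the whole plane.

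## 1. Introduction and Main Result

### 1.1 Background

Given nonzero complex numbers $A_i$ with chosen logarithms $\lambda_i$, put $A_i^z=e^{\lambda_iz}$ and consider

$$T_1=A_1,\qquad T_2=A_1^{A_2},\qquad T_3=A_1^{A_2^{A_3}},\ \dots$$

Euler found that a constant positive base gives a convergent sequence exactly when it lies in $[e^{-e},e^{1/e}]$. Dalthorp [5] studied positive i.i.d. bases and showed that, with one exceptional case, the endpoints of the support decide convergence. He also asked which rates of convergence can occur. His proofs use the monotonicity of real exponentials, and this is lost in the plane.

Complex towers are a classical subject too. Thron [19] proved convergence when $|\lambda_i|\le1/e$ for all $i$. For a constant base, work of Shell [16] and of Baker and Rippon [1] gives convergence when the logarithm lies in the *Shell–Thron region* $\{te^{-t}:|t|<1\}$. Outside this region a constant tower may approach a cycle, escape to infinity, or behave chaotically. Baker and Rippon [3] raised the question of convergence for bases that vary within the region.

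For random complex bases, the natural tools are contraction theorems [6, 17] and the theory of random rational maps of Fornæss and Sibony [8] and Sumi [18]. In the latter, noise drives orbits into a region where the maps contract. For exponential maps there need be no such region. With real parameters above $1/e$, the Julia set of the compositions is the whole plane (Urbański and Zdunik [20], extended by Lech [13] and by Huang and Yao [12]), and the corresponding towers diverge.

We show that with complex noise the Julia set is again the whole plane unless there is a common invariant set, but that the tower nevertheless converges. Divergence can only come from attracting cycles. We know of no earlier convergence theorem for complex random towers outside the range of contraction methods.

### 1.2 Notation

Throughout, $\lambda_1,\lambda_2,\dots$ are i.i.d. with density $g$ on $\mathbb C$ and closed support $\Lambda$. Let $\Lambda^*=\Lambda\setminus\{0\}$ and $f_\mu(z)=e^{\mu z}$, and put

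$$F_n=f_{\lambda_1}\circ\cdots\circ f_{\lambda_n},\qquad \Phi_n=f_{\lambda_n}\circ\cdots\circ f_{\lambda_1},\qquad T_n=F_n(1).$$

For each $n$, the maps $F_n$ and $\Phi_n$ have the same law. An *orbit* $Z_t=\Phi_t(z)$ is a Markov chain, with law $P_z$. All orbits use the same sequence $(\lambda_t)$.

Let $G$ be the semigroup generated by $\{f_\mu:\mu\in\Lambda^*\}$, together with the identity. A *trap* is a closed $G$-invariant set other than $\emptyset$ and $\mathbb C$. There is no trap exactly when $Gz$ is dense for every $z$.

As in [5], $e\star0=1$, $e\star(k+1)=e^{e\star k}$, and $\log^\star x=\min\{k\ge0:e\star k\ge x\}$. We assume

$$\mathbb E\Big[c^{\,\log^\star(|\lambda_1|+g(\lambda_1))}\Big]<\infty\quad\text{for every }c>1.\tag{M}$$

This holds if some fixed iterate of $\log^+$, applied to $|\lambda_1|+g(\lambda_1)$, has finite mean.

### 1.3 The main theorem

**Theorem 1.1.** *There are two cases.*

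1. *If there is no trap, then $T_n$ converges almost surely to a finite limit $T$. For each fixed $z$, also $F_n(z)\to T$ almost surely. The law of $T$ has a density and full support, and*
$$P(|T|>e^R)\sim\tfrac12P(|T|>R)\qquad(R\to\infty).$$

2. *If there is a trap, then there is a smallest one, and its interior $U$ is nonempty. Let $d$ be the largest number of components of $U$ no two of which are sent into a common component by any element of $G$. Then $d<\infty$, and almost surely $(T_n)$ is bounded and has exactly $d$ limit points. Moreover, $f_\mu$ has an attracting cycle for almost every $\mu\in\Lambda$. If $\mu\in\Lambda^*$ and $f_\mu$ has an attracting or parabolic cycle of period $q$, then $d$ divides $q$, with $d=q$ when $\Lambda^*$ is connected.*

Thus $T_n$ converges almost surely if and only if there is no trap or $d=1$. This condition involves only $\Lambda$, and one or two points of $\Lambda$ often settle it.

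**Corollary 1.2 (Convergence conditions).** *Each of the following implies that $T_n$ converges almost surely.*

1. *For some $\mu\in\Lambda$, the constant tower $f_\mu^n(1)$ converges or tends to infinity.*
2. *For some $\mu\in\Lambda^*$, the Julia set of $f_\mu$ is $\mathbb C$.*
3. *Two parameters in $\Lambda^*$ have attracting cycles of coprime periods.*
4. *$\Lambda$ is unbounded.*

**Corollary 1.3 (Divergence condition).** *Suppose $f_\mu$ has an attracting cycle of period $q\ge2$. If $\Lambda$ lies in a small enough neighborhood of $\mu$, then $T_n$ almost surely has exactly $q$ limit points.*

Condition 1 gives an almost sure answer to the question of Baker and Rippon for laws satisfying (M). The support only needs to *meet* the Shell–Thron region.

**Example 1.4.** Use principal logarithms. If $A_1$ is a standard complex Gaussian, or is uniform on the unit disc, then $\Lambda$ is unbounded and the tower converges. If $A_1$ is uniform on $\{|a-2|\le\epsilon\}$, the tower converges for every $\epsilon>0$, by condition 1 with $\mu=\log2$.

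## 2. Proof of Theorem 1.1

Most of the work is in case 1. An orbit of large modulus either climbs one more exponential or falls extremely close to $0$, and after a fall it shadows the orbit of $0$. This picture goes back to Rees [15] and Lyubich [14]. We show that with complex noise the choice is asymptotically a fair coin toss. Orbits that fall together stay together until a much higher climb scatters them.

We then compare two exponents. In expectation, two orbits are apart for at most $n^{0.503}$ of the first $n$ steps. On the other hand, any $n^2$ orbits can be tracked during those steps by about $n^{0.482}$ orbits of $0$ or fewer. The exponents sum to less than one, and this gives convergence.

### 2.1 Tools for both cases

**Lemma 2.1.** *As $|z|\to\infty$, uniformly over Borel sets $I\subset(0,\infty)$,*
$$P_z(|Z_1|\in I,\ |Z_2|>1)=\tfrac12P_z(|Z_1|\in I)+o(1).$$

*Proof.* Adding $i\pi/z$ to $\lambda_1$ changes $Z_1$ to $-Z_1$. Translation is continuous in $L^1$, so the laws of $Z_1$ and $-Z_1$ differ by $o(1)$ in total variation. Finally, $|Z_2|>1$ means $\operatorname{Re}(\lambda_2Z_1)>0$, and this real part is almost surely nonzero. ∎

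Choose $M_0>1$ with $P_z(|Z_2|>1)\le2/3$ for $|z|\ge M_0$. Then for all $z$,

$$P_z(|Z_t|\ge M_0\text{ for }0\le t\le2k)\le(2/3)^k.\tag{1}$$

**Lemma 2.2.**

(a) *For each $\epsilon>0$ there are $m,M$ with $P_z(|Z_t|>M)\le\epsilon$ for all $z$ and all $t\ge m$.*

(b) *Let $O\subset\mathbb C^k$ be open, and suppose every $k$-tuple is sent into $O$ by some element of $G$. Then there are a compact $O'\subset O$ and constants $m,c>0$ such that any $k$-tuple of orbits visits $O'$ by time $m$ with probability at least $c$.*

*Proof.* For starting points in $\{|z|\le M_0\}$, the first $2k$ values of the orbit are uniformly tight. With (1), this proves (a) for $t=m=2k$ and $k$ large. Later times follow from the Markov property.

By (a), any $k$ orbits lie in a fixed compact polydisc at a fixed time with probability at least $1/2$. Each point of the polydisc is sent into $O$ by some word in the generators. Nearby points are sent into a compact subset of $O$ by all nearby words, and these words have positive probability. A finite subcover gives (b). ∎

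In particular, the hitting time in (b) has a uniform exponential tail.

### 2.2 Case 1 (no trap)

In this subsection every set $Gz$ is dense.

#### 2.2.1 Two orbits can be made to fall together

**Lemma 2.3.** *For all $z,z'\in\mathbb C$ and $\epsilon>0$, some $h\in G$ has $|h(z)|<\epsilon$ and $|h(z')|<\epsilon$.*

*Proof.* Suppose $z_n\to\infty$ *in direction* $\xi$, meaning that $z_n/|z_n|\to\xi$. Let $\mu\in\Lambda^*$ and $\mu_n\to\mu$. Then $f_{\mu_n}(z_n)$ tends to $0$ if $\operatorname{Re}(\mu\xi)<0$, and to $\infty$ if $\operatorname{Re}(\mu\xi)>0$.

In the second case we can choose $\mu_n\in\Lambda^*$ to give the image any direction we like. Indeed, $\Lambda\cap\{|w-\mu|<1/k\}$ has positive area. By continuity of translation, for large $n$ it contains a progression $w+2\pi ij/(kz_n)$, $0\le j<k$. Now let $k$ grow slowly with $n$. We call this choice *steering*.

Fix $\mu_0\in\Lambda^*$ and put $\xi_0=\bar\mu_0/|\mu_0|$. Consider sequences of pairs of the form $(h(z),h(z'))$, $h\in G$.

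Suppose first that one coordinate tends to $\infty$ in direction $\xi_0$ and the other to a finite $y$. By density, choose $\mu_1,\dots,\mu_m\in\Lambda^*$, $m\ge1$, with $|f_{\mu_m}\circ\cdots\circ f_{\mu_0}(y)|<\epsilon$. Apply these maps, steering the large coordinate so that it has direction $\bar\mu_j/|\mu_j|$ just before $f_{\mu_j}$ for $j<m$, and direction $-\bar\mu_m/|\mu_m|$ just before $f_{\mu_m}$. Both coordinates end in $\{|w|<\epsilon\}$.

In general, density gives a sequence whose first coordinate tends to $\infty$ in direction $\xi_0$. By the preceding paragraph we may assume, along a subsequence, that the second tends to $\infty$ in some direction $\xi'$. Choose $\mu\in\Lambda^*$ near $\mu_0$ with $\operatorname{Re}(\mu\xi')\ne0$, and apply $f_\mu$.

If $\operatorname{Re}(\mu\xi')<0$, steer the first coordinate to direction $\xi_0$. This is the situation already treated.

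Otherwise steer it to $-\xi_0$. Along a subsequence, the second coordinate now tends to $\infty$ in a direction $\xi''$. Apply $f_{\mu'}$, with $\mu'\in\Lambda^*$ near $\mu_0$ and $\operatorname{Re}(\mu'\xi'')\ne0$. The first coordinate tends to $0$. The second either tends to $0$ too, or can be steered to infinity in direction $\xi_0$. ∎

**Lemma 2.4.** *The chain has a unique stationary law $\nu$. It has a density and full support, and for some $\kappa<1$,*
$$\sup_z\|P_z(Z_t\in\cdot)-\nu\|_{TV}\le C\kappa^t.\tag{2}$$

*Proof.* The law of $\lambda_1y$ is continuous in total variation at $y=1$, and $Z_1\to1$ as $Z_0\to0$. So there is a disc about $0$ from any two points of which the laws of $Z_2$ differ by at most $1/2$.

By Lemmas 2.2 and 2.3, for each pair of starting points there is a time $t\le m$ at which both orbits lie in this disc with probability at least $c/(m+1)$. Hence the laws of $Z_{m+2}$ from any two starting points differ by at most $1-c/(2m+2)$. The $(m+2)$-step kernel is therefore a strict contraction in total variation, which gives $\nu$ and (2).

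Since $Z_1\ne0$, the variable $Z_2$ has a density, and so does $\nu$. The support of $\nu$ is closed and invariant, so it is $\mathbb C$. ∎

#### 2.2.2 The tail halves at each exponential

Put $u(R)=\nu\{|z|>R\}$, a positive continuous function. Call a function of $R$ *negligible* if it is $O(c^{-\log^\star R})$ for every $c>1$. This property survives replacing $R$ by $\log R$ or by a positive power of $R$. Put

$$\omega(\epsilon)=\sup_{|\xi|=1,\ x\in\mathbb R}P(|\operatorname{Re}(\lambda_1\xi)-x|\le\epsilon).$$

By (M), $P(|\lambda_1|>R)$ is negligible. So is $\omega(1/R)$, because an area estimate gives

$$\omega(1/R)\le P(|\lambda_1|+g(\lambda_1)>R^{1/4})+4R^{-1/2}.$$

Call the step from $Z_t$ *clean* if $|\operatorname{Re}(\lambda_{t+1}Z_t)|\ge|Z_t|^{1/2}$. A clean step takes modulus $x$ to a modulus at least $e^{\sqrt x}$ or at most $e^{-\sqrt x}$. From any modulus at least $R$, the probability of an unclean step is at most $\omega(R^{-1/2})$, which is negligible.

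**Lemma 2.5.** *The following hold as $R\to\infty$, uniformly in the starting point and in $t\ge2$.*

(a) *For fixed $C>1$, $P(R^{1/C}\le|Z_t|\le R^C)$ is negligible.*

(b) *The events $\{|Z_{t+1}|>e^R\}$ and $\{|Z_t|>R,\ |Z_{t+1}|>1\}$ differ by an event of negligible probability.*

(c) *Uniformly over Borel $I\subset(R,\infty)$, and up to a negligible error,*
$$P(|Z_t|\in I,\ |Z_{t+1}|>1)=\tfrac12P(|Z_t|\in I)+o(1)\,P(|Z_{t-1}|>\log\log R).$$

*Proof.* (a) We may take $t=2$. Put $L=\log\log\log R$. Off a negligible event, $|\lambda_1|,|\lambda_2|\le L$ and $|\operatorname{Re}(\lambda_2Z_1)|\ge|Z_1|/L$. The event in (a) then forces
$$|\operatorname{Re}(\lambda_1Z_0)-\log\log R|\le\log(CL).$$
For large $R$ this requires $|Z_0|\ge(\log\log R)/(2L)$. Its probability is then at most $\omega(2L\log(CL)/\log\log R)$, which is negligible.

(b) Off a negligible event we have $|Z_t|\notin[R^{1/2},R^2]$, $|\lambda_{t+1}|\le R^{1/2}$ and $|\operatorname{Re}(\lambda_{t+1}Z_t)|\ge|Z_t|/R$. Under these conditions the two events coincide.

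(c) Condition on $Z_{t-1}$. If its modulus exceeds $\log\log R$, use Lemma 2.1. Otherwise $|Z_t|>R$ has negligible conditional probability. ∎

**Lemma 2.6.** *As $R\to\infty$, for each fixed $C>1$,*
$$u(R^C)\sim u(R),\qquad u(e^R)\sim\tfrac12u(R),\qquad u(R)=2^{-(1+o(1))\log^\star R}.\tag{3}$$
*Also*
$$\sup_tP_0(|Z_t|>R)\le u(R)^{1-o(1)}.\tag{4}$$

*Proof.* We begin with a crude lower bound on $a_k=u(e\star k)$. Fix $\mu_0\in\Lambda^*$, the sector $\Sigma=\{|\arg(\mu_0z)|<\pi/4\}$, and a small disc $B$ about $\mu_0$. For some $c_0>0$ we have $\operatorname{Re}(\mu z)\ge c_0|z|$ on $B\times\Sigma$. Translating $\lambda_1$ by multiples of $i\pi/(2z)$ shows that
$$P_z(\lambda_1\in B,\ Z_1\in\Sigma)\to\tfrac14P(\lambda_1\in B)\qquad(z\to\infty).$$
So an orbit started far out in $\Sigma$ has $|Z_{t+1}|\ge e^{c_0|Z_t|}$ for $k$ consecutive steps with probability at least $C_0^{-k}$, for some $C_0\ge2$. It then exceeds $e\star k$. Since $\nu$ has full support, $a_k\ge cC_0^{-k}$.

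Negligible quantities are therefore $o(u(R))$, and Lemma 2.5(a) gives the first part of (3). Parts (b) and (c) give

$$u(e^R)=\tfrac12u(R)+o\big(u(\log\log R)\big).\tag{5}$$

The sequence $b_k=(2C_0)^ka_k$ tends to infinity, so there are arbitrarily large $k$ with $b_k=\max_{j\le k}b_j$. At such an index $a_{k-2}\le(2C_0)^2a_k$. If $k$ is large, (5) then gives $a_{k+1}\ge a_k/3$, so $k+1$ is another such index. Thus $a_{k+1}\ge a_k/3$ for all large $k$. By monotonicity, $u(\log\log R)=O(u(R))$, and (5) yields the rest of (3).

For $v_k=\sup_tP_0(|Z_t|>e\star k)$, Lemma 2.5 gives $v_{k+1}\le\frac12v_k+o(1)v_{k-2}+O(c^{-k})$ for every $c>1$. Here the times $t\le2$ contribute only to the last term. By induction $v_k=O(\rho^k)$ for every $\rho>1/2$, which is (4). ∎

**Lemma 2.7.** *Fix $z$, and let $\tau$ be the first time that $|Z_t|>R$. As $R\to\infty$, we have $\mathbb E_z\tau\sim2/u(R)$. For fixed $j\ge0$ and $y\in[\frac12,1]$,*
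$$P_z\big(u(|Z_\tau|)\le y\,u(R),\ |Z_{\tau+i}|>1\text{ for }1\le i\le j\big)\to(2y-1)2^{-j}.\tag{6}$$

*Proof.* Call $t$ an *upcrossing* if $|Z_{t-1}|\le R<|Z_t|$. Consider first the stationary chain. By Lemma 2.5(b), an upcrossing at $t$ agrees with $\{R<|Z_t|\le e^R\}$ up to a negligible event. Its probability is thus asymptotic to $u(R)/2$.

Since $u(|Z_t|)$ is uniform on $[0,1]$, adding the condition $u(|Z_t|)\le y\,u(R)$ gives probability $(y-\frac12+o(1))u(R)$. Each successive condition $|Z_{t+i}|>1$ halves this, up to $o(u(R))$. For $i=1$ this is Lemma 2.5(c). For $i\ge2$ it is Lemma 2.1 at time $t+i-2$, when the modulus exceeds $R$ unless an unclean step has occurred. So the analogue of (6) holds for the stationary chain conditioned on an upcrossing.

To transfer this to $P_z$, put $r=(\log^\star R)^2$. Then $\kappa^r$ is negligible and $ru(R)\to0$. For fixed $t_0$, (2) gives
$$P_z(\tau\le r)\le P_z(\tau\le t_0)+ru(R)+C\kappa^{t_0}.$$
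Hence $P_z(\tau\le r)\to0$ uniformly on bounded sets.

From a modulus above $R$, clean steps keep the orbit above $R$ until it enters the unit disc. So the probability $\epsilon_R$ of another upcrossing within $r$ steps, maximized over $|Z_0|>R$, tends to $0$. By the strong Markov property, the expected number of upcrossings in $(\tau,\tau+r)$ is at most $\epsilon_R/(1-\epsilon_R)$.

For a measurable set $E$ of paths, let $E_t$ be the event that $t$ is an upcrossing and $(Z_{t+i})_{i\ge0}\in E$. The last two paragraphs give the first equality below, and conditioning at time $t-r$ gives the second:
$$P_z\big((Z_{\tau+i})_{i\ge0}\in E\big)+o(1)=\sum_{t>r}P_z(\tau>t-r,\ E_t)=(\mathbb E_z\tau-1)\big(P_\nu(E_1)+O(\kappa^r)\big).$$
Taking $E$ to be all paths gives $\mathbb E_z\tau\sim2/u(R)$. General $E$ then gives (6). ∎

#### 2.2.3 Guides and their children

A *guide* of *quality* $R$, born at time $s$, is the orbit $(Y_t)_{t\ge s}$ with $Y_s=0$. It *retires* at the first time $\tau>s$ with $|Y_\tau|>R^3$. An orbit $Z$ *follows* the guide if $|Z_s|\le e^{-R}$.

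Birth times will be stopping times, and qualities will be known at birth. Probabilities concerning a guide are conditional on the past at its birth. All qualities will be at least a large constant $R_*$.

**Lemma 2.8.** *Suppose $Z$ follows the guide, $s\le t\le\min(\tau,s+\sqrt R)$, and $|\lambda_i|\le R$ for $s<i\le t$. If $t<\tau$, then $|Z_t-Y_t|\le e^{-2R/3}$. If $t=\tau$, then $|Z_\tau/Y_\tau-1|\le e^{-R/2}$.*

*Proof.* We have $Z_i/Y_i=\exp(\lambda_i(Z_{i-1}-Y_{i-1}))$, and $|e^w-1|\le2|w|$ for $|w|\le1$. Inductively, each step before $\tau$ multiplies the distance by at most $2R^4$. Since $(2R^4)^{\sqrt R}\le e^{R/3}$, the first bound follows. One more step gives the second. ∎

Define
$$R_0=(|Y_\tau|/2)^{1/2},\qquad R_{j+1}=e^{R_j/2}.$$
Then $R_j\ge R$. A clean step from a modulus at least $R_j^2$ leads to a modulus at least $R_{j+1}^2$ or at most $e^{-R_j}$.

The next events ensure that all followers get the same results in the first two coin tosses after retirement. Let
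$$H=\{\tau-s\le\sqrt R,\ \ |Y_\tau|\le e^{R/4},\ \ |\lambda_t|\le R\text{ for }s<t\le\tau\},$$
$$C_j^\pm=\{|\lambda_{\tau+j+1}|\le R,\ \ \pm\operatorname{Re}(\lambda_{\tau+j+1}Y_{\tau+j})\ge|Y_{\tau+j}|/R\}\qquad(j=0,1),$$
and put $D_0^\pm=H\cap C_0^\pm$ and $D_1^\pm=D_0^+\cap C_1^\pm$.

**Lemma 2.9.** *For $j=0,1$, every follower satisfies $|Z_{\tau+j+1}|>1$ on $D_j^+$, and $|Z_{\tau+j+1}|\le e^{-R_j}$ on $D_j^-$.*

*Proof.* On $D_0^\pm$, Lemma 2.8 gives $|Z_\tau-Y_\tau|\le e^{-R/4}$, and hence $|Z_{\tau+1}/Y_{\tau+1}-1|\le2Re^{-R/4}$. So on $D_j^\pm$,
$$|\lambda_{\tau+j+1}(Z_{\tau+j}-Y_{\tau+j})|\le|Y_{\tau+j}|/(2R).$$
On the same event $|Y_{\tau+j}|\ge\max(R^3,R_j^2)$. Therefore
$$\pm\log|Z_{\tau+j+1}|\ge|Y_{\tau+j}|/(2R)\ge|Y_{\tau+j}|^{1/2}\ge R_j.\qquad∎$$

The *$j$th child* of the guide is the guide of quality $R_j$ born at time $\tau+j+1$. We declare it *present* on the event $B_j$, where
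$$B_0=(D_0^+)^c,\qquad B_1=(D_0^-\cup D_1^+)^c,\qquad B_j=(D_0^-\cup D_1^-)^c\quad(j\ge2).$$
Presence is known at the child's birth. By Lemma 2.9, if a follower's first visit to the closed unit disc after $\tau$ occurs at time $\tau+j+1$, then the $j$th child is present.

**Lemma 2.10.** *Put $w_j=u(R_j)/u(R)$, $\alpha=0.501$ and $\beta=0.48$. If $R_*$ is large enough, then:*

(a) *$P(D_0^-\cup D_1^-)\le4/5$, and $w_j\ge1/5$ on $D_j^-$ for $j=0,1$;*

(b) $\mathbb E[w_0^{-\alpha};D_0^-]+\mathbb E[w_1^{-\alpha};D_1^-]\ge1$;

(c) $\sum_{j\ge0}\mathbb E[w_j^{\beta};B_j]\le0.99$.

*Proof.* Let $R\to\infty$, and use Lemma 2.7 with threshold $R^3$. By (3), $w_0$ converges in law to a uniform variable $W$ on $[\frac12,1]$, and $w_{j+1}/w_j\to\frac12$ uniformly in $j$.

We have $P(H)\to1$. Its first condition follows from Markov's inequality, and its second from (6) and $u(e^{R/4})/u(R^3)\to\frac12$. The third fails with probability at most $\mathbb E[\tau-s]\,P(|\lambda_1|>R)\to0$. Also $P(C_j^+\cup C_j^-)\to1$.

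By (6), the events $D_0^\pm$ therefore have limiting probability $\frac12$ each and the events $D_1^\pm$ have limiting probability $\frac14$ each. All four are asymptotically independent of $w_0$. On $H$ we have $R_0\le R_1\le\exp(e^R)$, so (3) completes (a).

The left side of (b) tends to
$$\mathbb E[W^{-\alpha}]\Big(\frac12+\frac{2^\alpha}4\Big)=\int_{1/4}^1y^{-\alpha}\,dy>\int_{1/4}^1y^{-1/2}\,dy=1.$$

For (c), we have $w_j\le0.6^j$ for large $R$, so dominated convergence applies. With $x=2^{-\beta}<0.717$, the limit is
$$\mathbb E[W^\beta]\Big(\frac12+\frac14\sum_{j\ge1}x^j\Big)=\frac1{1+\beta}\Big(1+\frac{x^2}{4(1-x)}\Big)<\frac{1.455}{1.48}<0.99.\qquad∎$$

#### 2.2.4 Two orbits are rarely apart

For large $n$, put
$$Q=Q_n=e\star\lceil10^{-3}\log_2n\rceil.$$
Then $u(Q)=n^{-0.001+o(1)}$. The number $Q$ grows faster than every power of $n$, and negligible functions of $Q$ decay faster than every power of $n$.

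**Proposition 2.11.** *For large $n$ and all $z,z'$,*
$$\mathbb E\,\#\{0\le t\le n:|\Phi_t(z)-\Phi_t(z')|>2e^{-Q/2}\}\le n^{0.503}.$$

*Proof.* Divide time into *attempts*. An attempt waits until both orbits have modulus at most $e^{-R_*}$, and then starts a guide of quality $R_*$. The wait has bounded mean by Lemmas 2.2 and 2.3. If $D_j^-$ occurs for the current guide, with $j\in\{0,1\}$, the attempt continues with its $j$th child, which both orbits follow. Otherwise a new attempt begins at time $\tau+2$.

By Lemma 2.10(a), an attempt uses at most five guides on average. Let $M_k=u(R)^{-\alpha}$ if its $k$th guide exists and has quality $R$, and let $M_k=0$ otherwise. By Lemma 2.10(b) this is a submartingale, and it starts at a value at least $1$.

Stop it at the first guide with $u(R)\le\theta:=n^{-1.001}$. The stopped process is bounded by $(5/\theta)^\alpha$, so such a guide appears with probability at least $(\theta/5)^\alpha$. By (3) and (4), that guide retires within $n$ steps with probability at most $n\theta^{1-o(1)}\le\frac12$. The expected number of attempts begun by time $n$ is therefore at most $2(5/\theta)^\alpha$.

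Mark the waiting periods, the lifetimes of guides of quality below $Q$, and the times $\tau,\tau+1$ of every guide. By Lemma 2.7, each attempt has conditional expected number of marked times at most $C/u(Q)$. The expected number of marked times up to $n$ is thus at most $n^{1.001\alpha+0.001+o(1)}$, and $1.001\alpha+0.001<0.503$.

At an unmarked time $t\le n$, both orbits follow an unretired guide of quality at least $Q$. By Lemma 2.8 they are within $2e^{-Q/2}$ of each other, unless $\max_{i\le n}|\lambda_i|>Q$. That event has probability $O(1/n)$. ∎

#### 2.2.5 Many orbits are rarely apart

**Proposition 2.12.** *For large $n$ and every set $S$ of at most $n^2$ points,*
$$\mathbb E\,\#\{1\le t\le n:\operatorname{diam}\Phi_t(S)>1/Q\}\le n^{0.99}.$$

*Proof.* Put $r=\lceil(\log n)^2\rceil$ and $n_0=\lceil n^{0.002}\rceil$. Start a guide of quality $Q$ at each of the times $1,\dots,n_0$. Recursively add all present children with index $j<r$. Write $Y^v,s_v,\tau_v,R_v$ for the orbit, birth time, retirement time and quality of a guide $v$ in this family.

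*The family is small.* By Lemma 2.10(c) and the strong Markov property, the expected sum of $u(R_v)^\beta$ over a generation is at most $0.99$ times that over the previous one. This needs no independence between guides. Hence
$$\mathbb E\sum_vu(R_v)^\beta\le100\,n_0.$$
By (3) and (4), the conditional probability at birth that $\tau_v\le n$ is at most
$$\min\big(1,\ n\,u(R_v)^{1-o(1)}\big)\le n^{\beta+o(1)}u(R_v)^\beta,$$
uniformly in $R_v\ge Q$. So the expected number of guides that retire by time $n$ is at most $n^{0.482+o(1)}$. Each has at most $r$ children. The number $N$ of guides born by time $n$ therefore satisfies
$$\mathbb EN\le n^{0.482+o(1)}.\tag{7}$$

*The family tracks $S$.* With probability $1-O(1/n)$, we have $|\lambda_t|\le Q$ for $t\le2n$, and every orbit starting in $S$ has the following properties up to time $2n$:

1. every step from a modulus at least $Q$ is clean;
2. no $r$ consecutive moduli are all at least $Q$;
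3. the modulus exceeds $Q^2$ at some time before $n_0-r$.

The first two follow from union bounds, using (1) for the second. For the third, (2) shows that each block of $r$ steps ends above $Q^2$ with conditional probability at least $u(Q^2)-C\kappa^r=n^{-0.001+o(1)}$. There are $n^{0.002-o(1)}$ such blocks.

Work on this event, and let $Z$ start in $S$. By properties 1–3, $|Z_s|\le e^{-Q}$ for some $1\le s\le n_0$, so $Z$ follows one of the initial guides.

Suppose $Z$ follows a guide of the family that retires at $\tau\le n$. Lemma 2.8 gives $|Z_\tau|\ge R_0^2$. By property 1, $|Z_{\tau+i}|\ge R_i^2$ until the orbit falls. By property 2 it falls at a time $\tau+j+1$ with $j<r$, and then $|Z_{\tau+j+1}|\le e^{-R_j}$. The $j$th child is present, so $Z$ again follows a guide of the family.

Consequently, if $t\in[n_0,n]$ lies in none of the intervals $[\tau_v,\tau_v+r]$, then every point of $\Phi_t(S)$ is within $e^{-Q/2}$ of $Y^v_t$ for some guide with $s_v\le t$.

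*The guides stay together.* Apply Proposition 2.11 at time $s_v$ to the guide $Y^v$ and the reference orbit $\Phi_t(0)$. Summing over $v$, the expected number of times $t\le n$ at which some guide is farther than $2e^{-Q/2}$ from $\Phi_t(0)$ is at most $n^{0.503}\,\mathbb EN$.

At all times not excluded so far, $\operatorname{diam}\Phi_t(S)\le6e^{-Q/2}\le1/Q$. By (7), the expectation in the proposition is at most
$$O(1)+n_0+(r+1+n^{0.503})\,\mathbb EN\le n^{0.985+o(1)}.\qquad∎$$

*Proof of Theorem 1.1, case 1.* Extend $(\lambda_t)$ to an i.i.d. sequence indexed by $\mathbb Z$, and put $F_{t,m}=f_{\lambda_t}\circ\cdots\circ f_{\lambda_{t-m+1}}$. For each $t$, the sequence $(F_{t,m})_m$ has the same law as $(F_m)_m$. Also $F_{t,m}=\Phi_t\circ F_{0,m-t}$ for $0\le t\le m$.

Fix $z$. The set $S=\{F_{0,m}(y):0\le m\le2n,\ y\in\{1,z\}\}$ is independent of $(\lambda_t)_{t\ge1}$. For each $1\le t\le n$, its image $\Phi_t(S)$ contains $F_{t,m}(1)$ and $F_{t,m}(z)$ for all $n\le m\le2n$. Averaging Proposition 2.12 over $t$ gives
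$$P\big(\operatorname{diam}\{F_m(y):n\le m\le2n,\ y\in\{1,z\}\}>1/Q_n\big)\le n^{-0.01}.\tag{8}$$
Apply the Borel–Cantelli lemma along $n=2^k$. Since $\sum_k1/Q_{2^k}<\infty$, the sequences $T_m$ and $F_m(z)$ are almost surely Cauchy and have the same limit. By (2) this limit has law $\nu$. Lemmas 2.4 and 2.6 give the remaining claims. ∎

### 2.3 Case 2 (a trap exists)

Here we use the hyperbolic metric on an invariant open set, in the spirit of [8, 18]. Condition (M) is not needed.

We use the following classification; see [2, 7] and [4, Section 4]. For $\mu\ne0$, every Fatou component of $f_\mu$ is eventually mapped into an attracting basin, a parabolic basin or a Siegel disc. Every attracting or parabolic cycle attracts the orbit of $0$. The boundary of every Siegel disc lies in the closure of that orbit. In particular, an attracting or parabolic cycle attracts the entire Fatou set.

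**Lemma 2.13.** *The set of $\mu$ for which $f_\mu$ has an indifferent cycle has area zero.*

*Proof.* Fix $q$ and $|\rho|=1$, and consider the analytic set
$$\{(\mu,z):\mu\ne0,\ f_\mu^q(z)=z,\ (f_\mu^q)'(z)=\rho\}.$$
The multiplier is $\prod_j\mu z_j$, so some point of the cycle has $|\mu z_j|\le1$. This bounds the whole cycle, locally uniformly in $\mu\neq0$. The projection to $\mu$ is therefore proper, and its image is analytic by Remmert's theorem.

If $|\mu|<1/e$, then $|\mu z_j|\le1$ forces $|\mu z_i|<1$ for all $i$, which is impossible. So the image is discrete.

Discard the countably many parameters arising from $\rho=1$. The remaining indifferent periodic points lie on countably many holomorphic graphs over discs. On none of these is the multiplier a constant of modulus one, so it has modulus one only on a null set. ∎

**Lemma 2.14.** *For almost every $\mu\in\Lambda$, the map $f_\mu$ has an attracting cycle. There is a smallest trap $K$, its interior $U$ is nonempty, and $K\subset\overline{Gz}$ for every $z$.*

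*Proof.* Any trap contains some $z\ne0$, and hence the set $E=\{e^{\mu z}:\mu\in\Lambda^*\}$ of positive area. By Steinhaus's theorem in the group $\mathbb C\setminus\{0\}$, the product $\Lambda^*E$ has interior. The trap contains $\exp(\Lambda^*E)$, so it has interior too.

This interior is invariant. By Montel's theorem it lies in the Fatou set of every $f_\mu$, $\mu\in\Lambda^*$. Lemma 2.13 and the classification now give an attracting cycle for almost every $\mu\in\Lambda$.

Fix one such $\mu$. Every trap contains its cycle, so the intersection $K$ of all traps is a trap. Finally, $\overline{Gz}$ is either a trap or $\mathbb C$. ∎

Since $U$ is invariant, any finite tuple can be sent into $U$ by an element of $G$, one point at a time. Call a subset of $U$ *separated* if no element of $G$ sends two of its points into the same component of $U$. Thus $d$ is the largest size of a separated set.

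**Lemma 2.15.** *Let $\mu\in\Lambda^*$, and let $f=f_\mu$ have an attracting or parabolic cycle of period $q$. Then $d$ is finite and divides $q$. If $\Lambda^*$ is connected, then $d=q$.*

*Proof.* We use a counting argument of a kind familiar from finite automata (compare [9]). Write the cycle as $(\zeta_j)_{j\in\mathbb Z/q}$. Choose $h\in G$ sending it into $U$ and into as few components as possible, say $m$. No two of these components can be merged, so $m\le d$.

Let $\{x_1,\dots,x_k\}$ be separated, with $f^{qn}(x_i)\to\zeta_{j_i}$. For each $\ell$, the points $h(\zeta_{j_i+\ell})$ lie in different components, because $h\circ f^{qn+\ell}(x_i)$ converges to them. So $k\le m$, and $d=m$.

Take $k=d$, and let $J$ be the set of $j$ for which $h(\zeta_j)$ lies in a chosen one of the $d$ components. For each $\ell\in\mathbb Z/q$, exactly one $i$ has $j_i+\ell\in J$. Hence $q=d|J|$.

If $\Lambda^*$ is connected and $x\in U$, all words of length $n$ send $x$ into the component containing $f^n(x)$. Since $\lim_nf^{qn}$ is constant on each component, the set $\{x,f(x),\dots,f^{q-1}(x)\}$ is separated. ∎

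**Lemma 2.16.** *Let $\sigma$ denote spherical distance. There are $C$ and $\kappa<1$ such that, for every $z$ and every separated set $X$ of size $d$,*
$$\mathbb E\,\sigma(\Phi_n(z),\Phi_n(X))\le C\kappa^n.$$

*Proof.* Let $\varrho$ be the hyperbolic distance within components of $U$. Elements of $G$ do not increase it, and $\sigma\le C\varrho$ because $U$ omits a disc.

Apply Lemma 2.2(b) to the open set of $(d+1)$-tuples having two entries in one component of $U$. Its hypothesis holds by the maximality of $d$. The set $\Phi_t(X)$ stays separated. So, apart from an exponentially small probability, by time $n/2$ the orbit of $z$ is within a fixed hyperbolic distance $D$ of an orbit starting in $X$.

Next we find a strict contraction. Fix $z_0$ in a component $V$ of $U$, and fix $\mu_0\in\Lambda^*$. Let $V'$ be the component of $\exp^{-1}(U)$ containing $\mu_0z_0$. For $\mu\in\Lambda$ near $\mu_0$ we have $\mu V\subset V'$.

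If equality always held, $V$ would be invariant under multiplication by all quotients of such $\mu$. By Steinhaus's theorem these quotients cover a neighborhood of $1$, so $V$ would contain $\mathbb C\setminus\{0\}$. This is impossible. Hence some inclusion is strict, and by the Schwarz–Pick lemma the corresponding $f_\mu$ has hyperbolic derivative less than one at $z_0$.

By continuity, there are $\delta>0$ and $\gamma<1$ such that, with positive probability, $f_{\lambda_1}$ has hyperbolic derivative at most $\gamma$ on the $\varrho$-ball of radius $2\delta$ about $z_0$. Suppose $\varrho(x,z_0)<\delta$ and $\varrho(x,y)\le D$. Such a map shortens the initial part of a geodesic from $x$ to $y$, and so multiplies $\varrho(x,y)$ by at most $1-(1-\gamma)\min(1,\delta/D)$.

By Lemma 2.2(b) with $k=1$, this happens with conditional probability bounded below in every time block of some fixed length. The lemma follows. ∎

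*Proof of Theorem 1.1, case 2.* It remains to count the limit points. Fix a separated set $X$ of size $d$. The set $f_{\lambda_{n+1}}(X)$ is also separated and is independent of $F_n$. By Lemma 2.16, the spherical Hausdorff distance between $F_n(X)$ and $F_{n+1}(X)$ has exponentially small mean. So does $\sigma(T_n,F_n(X))$.

Thus $F_n(X)$ converges almost surely to a set of at most $d$ points. By Lemma 2.2(a) this set omits $\infty$. Hence $(T_n)$ is bounded, and its set $L$ of limit points has $|L|\le d$.

For the reverse inequality we use Furstenberg's martingale argument [10]. Let $L'$ be the limit set for the shifted sequence $(\lambda_{i+1})$. Then $L=f_{\lambda_1}(L')$, so $|L|\le|L'|$. These two sizes have the same law and so are equal almost surely. The uniform measures on the two sets therefore satisfy $\eta=(f_{\lambda_1})_*\eta'$. It follows that $\bar\eta=\mathbb E\eta$ is stationary, and that
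$$(F_n)_*\bar\eta=\mathbb E[\eta\mid\lambda_1,\dots,\lambda_n]\to\eta$$
weakly, almost surely.

The support of $\bar\eta$ is closed and invariant, so it contains $K$. Each component $V$ of $U$ thus has positive mass, and $\operatorname{dist}(F_n(V),L)\to0$.

Suppose $|L|<d$. Along a subsequence, two of the $d$ components meeting $X$ then contain points whose images under $F_n$ tend to the same $y\in L$. Choose $h\in G$ with $h(y)\in U$. For some $n$, the map $h\circ F_n$ merges those two components, a contradiction. ∎

### 2.4 Proof of Corollaries

For Corollary 1.2 we may assume that there is a trap. Then every $f_\mu$ with $\mu\in\Lambda^*$ has a nonempty Fatou set, which excludes condition 2. Condition 3 gives $d=1$ by divisibility.

In condition 1, if $\mu=0$ we replace it by a small nonzero element of $\Lambda$, whose tower converges by [19]. The orbit of $0$ under $f_\mu$ has countable closure, so there is no Siegel disc. An attracting or parabolic cycle must then attract this orbit. Under condition 1 the cycle is a fixed point, so $d=1$.

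For condition 4, note that the trap contains a disc $B$. For large $\mu\in\Lambda$, the disc $\mu B$ contains an axis-parallel square of side $2\pi$. So the trap contains an annulus $E=\{a<|z|<2a\}$. Given $w\ne0$, the annulus $\mu E$ contains a logarithm of $w$ once $|\mu|$ is large enough. Hence the trap is $\mathbb C$, a contradiction.

For Corollary 1.3, choose disjoint closed discs about the $q$ points of the cycle, each mapped by $f_\mu$ into the interior of the next. This property and the attracting $q$-cycle persist for nearby parameters. The union of the discs is then a trap. Each disc meets $U$, and points of $U$ in different discs are separated. So $d\ge q$, and $d$ divides $q$. ∎

## 3. The Rate Question and the Julia Set

Dalthorp [5] asked whether random towers can converge at a rate that is not exponential. In the complex setting, every tower without a trap does so.

**Theorem 3.1.** *Suppose there is no trap, and put $\varepsilon_n=\sup_{m\ge n}|T_m-T|$. Almost surely, for all large $n$,*
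$$10^{-4}\log_2n\le\log^\star(1/\varepsilon_n)\le4\log_2n.$$

*Proof.* By (8), eventually $\varepsilon_n\le\sum_{k\ge\lfloor\log_2n\rfloor}1/Q_{2^k}$. This gives the first inequality.

For the second, let $Z_t=\Phi_t(0)$ and $\Delta_t=\Phi_t(1)-\Phi_t(0)$. Then $T_n-T_{n-1}$ has the law of $\Delta_n$. Put $M=e\star\lceil3\log_2n\rceil$. By (3) and (4), outside an event of probability at most $n^{-2+o(1)}$, for all $1\le t\le n$ we have
$$|Z_t|\le M,\qquad|\lambda_t|\le M,\qquad|\operatorname{Re}(\lambda_t\Delta_{t-1})|\ge|\Delta_{t-1}|/M.$$
Since $|e^w-1|\ge\frac12\min(1,|\operatorname{Re}w|)$, these imply
$$|\Delta_t|=|Z_t|\,|e^{\lambda_t\Delta_{t-1}}-1|\ge\tfrac12e^{-M^2}\min(1,|\Delta_{t-1}|/M).$$
Thus $|\Delta_n|\ge(2Me^{M^2})^{-n}$, and $\log^\star(2/|\Delta_n|)\le\log^\star M+2$. Now apply the Borel–Cantelli lemma and $\varepsilon_{n-1}\ge\frac12|T_n-T_{n-1}|$. ∎

Despite this speed, the forward compositions are nowhere equicontinuous. Let $\mathcal J$ be the random Julia set, that is, the set of points with no neighborhood on which $(\Phi_t)$ is a normal family.

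**Theorem 3.2.** *Almost surely $\mathcal J=\mathbb C$ if there is no trap, and $\mathcal J\ne\mathbb C$ if there is one.*

*Proof.* The interior of a trap misses $\mathcal J$ by Montel's theorem. Suppose there is no trap. Fix $z$, and let $\tau$ be the first time that $|Z_t|>R$.

By Lemma 2.7, the following hold together with probability tending to $1/16$:

- $\tau\le R$, and $1/R\le|\lambda_i|\le R$ for $i\le\tau+4$;
- the four steps after $\tau$ are clean and all end at modulus greater than one.

On this event $|Z_i|\ge e^{-R^2}$ for $1\le i\le\tau+1$, and $|Z_{\tau+2}|\ge\exp(e^{\sqrt R/2})$. Put $t=\tau+4$. From $\Phi_m'(z)=\prod_{i=1}^m\lambda_iZ_i$ and $\log|Z_t|\le|\lambda_tZ_{t-1}|$ we get, for large $R$,
$$\frac{|\Phi_t'(z)|}{|\Phi_t(z)|\log|\Phi_t(z)|}\ge|\lambda_{\tau+3}\Phi'_{\tau+2}(z)|\ge R.\tag{9}$$
With probability at least $1/16$, this event occurs for infinitely many integers $R$.

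If the family were then normal near $z$, a subsequence of these maps $\Phi_t$ would tend to $\infty$ uniformly on a disc about $z$. The functions $\log|\Phi_t|$ would be positive and harmonic there, and Harnack's inequality would bound the left side of (9). Hence $P(z\in\mathcal J)\ge1/16$ for every $z$.

Each $\Phi_s$ is locally biholomorphic, so the Markov property gives $P(z\in\mathcal J\mid\lambda_1,\dots,\lambda_s)\ge1/16$ for all $s$. By Lévy's zero–one law, $z\in\mathcal J$ almost surely. Apply this to a countable dense set, and use that $\mathcal J$ is closed. ∎

## 4. Open questions

We do not know whether (M) can be removed in case 1. Without it, the largest values of an orbit may come from single large exponents rather than from successive climbs, and the exponents in Lemma 2.10 need no longer apply.

Our proof also needs a planar density. It does not cover bases uniform on the unit circle, for instance. Does that tower converge almost surely?

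The constants in Theorem 3.1 are not optimized. Does $\log^\star(1/\varepsilon_n)/\log_2n$ converge, and is the limit the same for every law without a trap?

## References

[1] I. N. Baker and P. J. Rippon, Convergence of infinite exponentials, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 8 (1983), 179–186.

[2] I. N. Baker and P. J. Rippon, Iteration of exponential functions, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 9 (1984), 49–77.

[3] I. N. Baker and P. J. Rippon, A note on infinite exponentials, *Fibonacci Quart.* 23 (1985), 106–112.

[4] W. Bergweiler, Iteration of meromorphic functions, *Bull. Amer. Math. Soc.* 29 (1993), 151–188.

[5] M. Dalthorp, Infinite random power towers, *Electron. J. Probab.* 29 (2024), doi:10.1214/24-EJP1074.

[6] P. Diaconis and D. Freedman, Iterated random functions, *SIAM Rev.* 41 (1999), 45–76.

[7] A. Eremenko and M. Lyubich, Dynamical properties of some classes of entire functions, *Ann. Inst. Fourier* 42 (1992), 989–1020.

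[8] J. E. Fornæss and N. Sibony, Random iterations of rational functions, *Ergodic Theory Dynam. Systems* 11 (1991), 687–708.

[9] J. Friedman, On the road coloring problem, *Proc. Amer. Math. Soc.* 110 (1990), 1133–1135.

[10] H. Furstenberg, Noncommuting random products, *Trans. Amer. Math. Soc.* 108 (1963), 377–428.

[11] G. Letac, A contraction principle for certain Markov chains and its applications, *Contemp. Math.* 50 (1986), 263–273. (The comparison of $F_n$ with $\Phi_n$ used throughout is standard; see this paper and [6].)

[12] J. Huang and X. Yao, On the Julia sets of the non-autonomous iteration of exponential maps, arXiv:2610.14794.

[13] K. Lech, Julia sets of random exponential maps, arXiv:2005.09469.

[14] M. Lyubich, Measurable dynamics of the exponential, *Siberian Math. J.* 28 (1987), 780–793.

[15] M. Rees, The exponential map is not recurrent, *Math. Z.* 191 (1986), 593–598.

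[16] D. L. Shell, On the convergence of infinite exponentials, *Proc. Amer. Math. Soc.* 13 (1962), 678–681.

[17] D. Steinsaltz, Locally contractive iterated function systems, *Ann. Probab.* 27 (1999), 1952–1979.

[18] H. Sumi, Cooperation principle, stability and bifurcation in random complex dynamics, arXiv:1008.3995.

[19] W. J. Thron, Convergence of infinite exponentials with complex elements, *Proc. Amer. Math. Soc.* 8 (1957), 1040–1043.

[20] M. Urbański and A. Zdunik, Random non-hyperbolic exponential maps, arXiv:1805.08050.
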